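# Odd dissections of a rectangle into congruent convex pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a rectangle is cut into an odd number of congruent convex pieces, then the pieces are rectangles. This proves the conjecture of Rao, Ren and Wang in full, together with its extension from squares to rectangles. It also solves a problem of Yuan, Zamfirescu and Zamfirescu: for an odd prime $p$, the only way to cut a square into $p$ congruent convex pieces is into parallel strips. The main tool is a parity theorem for arbitrary polygonal tiles. No computer calculation is used.

## 1. Introduction

A *tiling* of a region is a representation of it as a finite union of tiles with disjoint interiors. Tilings need not be edge-to-edge, and congruences include reflections. Polygons are simple and have no angle equal to $\pi$. A *convex body* is a compact convex set with nonempty interior.

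Yuan, Zamfirescu and Zamfirescu [14] asked whether every tiling of a square by a prime number $p\ge3$ of congruent convex pieces consists of $p$ parallel strips. Rao, Ren and Wang [11, Conjecture 1] conjectured that, for every odd $N\ge 3$, a convex polygon that tiles a square with $N$ congruent copies is a rectangle. They also asked whether the square can be replaced by a rectangle [11, Question 2].

### Previous results

To my knowledge, the best previous results are the following.

- **Small $N$.** The case $N=3$ is due to Maltby [9], and the case $N=5$ for squares to Yuan, Zamfirescu and Zamfirescu [14]. Maldonado and Roldán-Pensado [8] used a computer to settle $N=7,9$ for squares and $N=5,7$ for rectangles.
- **Triangles.** These are excluded by the equal-area theorem of Monsky [10], which extends work of Thomas [12]. Krachun [6] recently extended that theorem from rectangles to all balanced polygons.
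- **Five or more sides.** Rao, Ren and Wang [11] proved that no convex polygon with at least six sides tiles a rectangle. They also announced a computer-assisted proof for pentagons, which we do not use.
- **Quadrilaterals.** The main theorem of [11] says that a tiling of a square by congruent right-angle trapezoids has an even number of tiles. General quadrilaterals remained open. For rectangles, [11] also left open the right-angle trapezoid with an angle $\pi/3$.

### New results

**Theorem 1.** *Suppose a rectangle is tiled by an odd number of congruent copies of $T$, where $T$ is either a convex body or an arbitrary, possibly nonconvex, quadrilateral. Then $T$ is a rectangle.*

**Corollary 2.** *If the unit square is tiled by an odd number $N$ of congruent convex bodies, then the tiles are $\frac1m\times\frac1n$ rectangles, where $m,n$ are integers and $mn=N$. If $N$ is an odd prime, the tiling consists of $N$ parallel strips.*

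Convexity cannot simply be dropped: fifteen L-trominoes, which are hexagons, tile a $5\times9$ rectangle (see Klarner [5]).

Theorem 1 rests on a general parity theorem. Identify the plane with $\mathbb C$ and orient every polygon counterclockwise. Each side $s$ then has a length $|s|$ and a direction $u(s)$ in the unit circle $S^1$. Let
$$U=\{z\in S^1: z^n=1\text{ for some odd }n\}.$$
For a polygon $P$ and $u\in S^1$, let $L_P(u)$ be the total length of the sides of $P$ whose directions lie in the coset $uU$. Call $P$ **odd-balanced** if
$$L_P(u)=L_P(-u)\qquad\text{for all }u\in S^1 .$$
Every centrally symmetric polygon is odd-balanced.

**Theorem 3.** *If an odd-balanced polygon is tiled by an odd number of congruent copies of a polygon $T$, then $T$ is odd-balanced. Neither polygon needs to be convex.*

The group $U$ cannot be replaced by the trivial group. Joining the centre of a regular hexagon to the midpoints of alternate sides cuts it into three congruent pentagons, and these have no parallel sides.

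### Sources of the method

Additive invariants built from directed side lengths go back to Hadwiger and Glur [4]. Signed versions were applied to congruent triangle tilings by Laczkovich [7]; see also Beeson and Zhang [1]. Applying a $\mathbb Q$-linear function to lengths is the standard device associated with Dehn's theorem [3]. The new point here is to let the invariant take values in an integral domain in which it detects the parity of the number of tiles.

Three ideas are adapted from [11]: the sum-of-squares step that ends the proof of Theorem 3, the angle count in Section 4, and the use of area to restrict lengths in Section 5.2.

## 2. Proof of the parity theorem

Let the odd-balanced polygon $\Omega$ be tiled by $T_1,\dots,T_N$, all congruent to $T$. Suppose that $T$ is not odd-balanced. We show that $N$ is even.

For each $j$, fix an isometry from $T$ onto $T_j$. It has the form $z\mapsto \rho_jz+c_j$ or $z\mapsto\rho_j\bar z+c_j$, with $|\rho_j|=1$. Let $N_+$ and $N_-$ be the numbers of isometries of the first and second form.

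**The ring.** Write $[u]$ for the class of $u$ in $S^1/U$, and put $\varepsilon=[-1]$, an element of order two. Let $G\le S^1/U$ be generated by $\varepsilon$, the $[\rho_j]$, and the classes of the side directions of $T$. Then $G$ contains the classes of all side directions of the $T_j$, and hence those of $\Omega$.

The torsion subgroup of $S^1/U$ is isomorphic to the group of roots of unity whose order is a power of two. As $G$ is finitely generated,
$$G\cong\langle g\rangle\times\mathbb Z^r,$$
where $g$ has order $2d$, the number $d\geq 1$ is a power of two, and $g^d=\varepsilon$. Consider the following quotient of the group algebra:
$$\Lambda=\mathbb Q[G]/(1+\varepsilon)\;\cong\;\bigl(\mathbb Q[X]/(X^d+1)\bigr)[t_1^{\pm1},\dots,t_r^{\pm1}].$$
Since $d$ is a power of two, $X^d+1$ is irreducible over $\mathbb Q$. Hence **$\Lambda$ is an integral domain**.

In $\Lambda$ we have $[-u]=-[u]$. Fix a set $\mathcal B$ of representatives of $G/\{1,\varepsilon\}$ with $1\in\mathcal B$. It is a $\mathbb Q$-basis of $\Lambda$. Inversion in $G$ induces a ring involution $x\mapsto x^*$ of $\Lambda$.

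**The invariant.** Let $f:\mathbb R\to\mathbb Q$ be $\mathbb Q$-linear. For a polygon $P$ whose side directions have classes in $G$, define
$$\Phi(P)=\sum_{s\text{ side of }P}f(|s|)\,[u(s)]
=\sum_{h\in\mathcal B}f\bigl(L_P(h)-L_P(\varepsilon h)\bigr)\,h\;\in\Lambda .$$
The second expression shows that $\Phi(\Omega)=0$. It also shows that, since $T$ is not odd-balanced, we can choose $f$ so that
$$\tau:=\Phi(T)\ne0 .$$

Subdivide all sides of the tiles and of $\Omega$ at all tile vertices lying on them. This does not change the defining sums, because $f$ is additive. Each resulting segment not on the boundary of $\Omega$ is traversed once in each direction, so its two contributions cancel. Therefore
$$\sum_{j=1}^N\Phi(T_j)=\Phi(\Omega)=0. \tag{1}$$

An isometry of the first form sends a side direction $u$ to $\rho_ju$, so $\Phi(T_j)=[\rho_j]\tau$. For an isometry of the second form, the corresponding counterclockwise direction is $-\rho_ju^{-1}$, so $\Phi(T_j)=[-\rho_j]\tau^*$. Thus (1) reads
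$$\alpha\tau=-\beta\tau^*, \tag{2}$$
where $\alpha$ is a sum of $N_+$ elements of $G$ and $\beta$ is a sum of $N_-$ elements of $G$.

**Parity.** Multiplying (2) by its image under the involution gives $\alpha\alpha^*\tau\tau^*=\beta\beta^*\tau\tau^*$. Since $\Lambda$ is a domain and $\tau\neq0$,
$$\alpha\alpha^*=\beta\beta^*. \tag{3}$$
Write $\alpha=\sum_{h\in\mathcal B}a_hh$ and $\beta=\sum_{h\in\mathcal B}b_hh$. Every element of $G$ equals $\pm h$ in $\Lambda$ for some $h\in\mathcal B$. So the coefficients are integers, and
$$\sum a_h\equiv N_+,\qquad \sum b_h\equiv N_-\pmod 2 .$$
For $h,h'\in\mathcal B$, we have $h'h^{-1}\in\{1,\varepsilon\}$ only when $h=h'$. Comparing the coefficients of $1$ in (3) therefore gives $\sum a_h^2=\sum b_h^2$. Hence $N_+\equiv N_-\pmod2$, and $N=N_++N_-$ is even. ∎

## 3. Side types, triangles and quadrilaterals

Let
$$K=\{\pi r/n: r,n\in\mathbb Z,\ n\text{ odd}\}.$$
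This additive group contains $\pi$ but no odd multiple of $\pi/2$. We have $e^{i\theta}\in\pm U$ if and only if $\theta\in K$.

The **type** of a unit vector $u$ is the set $uU\cup(-uU)$. The type of a side is the type of its direction. If consecutive sides have directions $u,u'$ and enclose the interior angle $\gamma$, then
$$u'/u=-e^{-i\gamma}. \tag{4}$$
So they have the same type if and only if $\gamma\in K$.

**Lemma 4.** *Suppose an odd number of congruent copies of a polygon $T$ tile a rectangle.*

1. *At least two types occur among the sides of $T$, and each type that occurs has at least two sides.*
2. *If a type has exactly two sides, they have equal lengths, and their directions $v,v'$ satisfy $v'\in-vU$.*
3. *If a type has exactly three sides, their lengths are $a,b,a+b$ for some $a,b>0$, and the corresponding directions $u_1,u_2,u_3$ satisfy $u_1,u_2\in-u_3U$.*

*Proof.* At a corner of the rectangle, $\pi/2$ is a sum of angles of $T$. Hence some angle of $T$ is not in $K$, and at least two types occur.

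By Theorem 3, the sides of the type of $u$ split into two families of equal total length, with directions in $uU$ and in $-uU$ respectively. If the type occurs, both families are nonempty. The remaining statements follow. ∎

For unit complex numbers $u,u'$ with $u+u'\ne0$, we have the identity
$$\frac{u+u'}{\overline{u+u'}}=uu'. \tag{5}$$

**Lemma 5.** *Let $u,v$ be unit vectors of different types, and let $u'\in-uU$ and $v'\in-vU$. If*
$$a(u+u')+b(v+v')=0\qquad\text{with }a,b>0,$$
*then $u'=-u$ and $v'=-v$.*

*Proof.* Otherwise $u+u'$ and $v+v'$ are nonzero real multiples of each other. By (5), $uu'=vv'$, so $(u/v)^2\in U$. Then $(u/v)^n=\pm1$ for some odd $n$, so $u/v\in\pm U$. This contradicts the assumption on types. ∎

We call the four sides of the tiled rectangle its **walls**. Each wall is a non-overlapping union of whole sides of tiles.

**Lemma 6.** *In a tiling of a rectangle by convex polygons, every wall contains a side of a tile such that the two angles of that tile at the ends of the side either have sum less than $\pi$ or are both right angles.*

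*Proof.* Let $s_1,\dots,s_k$ be the tile sides along the wall, in order. The $2k$ angles at their ends have sum at most
$$\pi/2+(k-1)\pi+\pi/2=k\pi.$$
If every $s_i$ has angle sum at least $\pi$, then equality holds throughout. In that case the angle of $s_1$ at the corner is $\pi/2$, and so is its other angle. ∎

**Proposition 7.** *If an odd number of congruent copies of a polygon $T$ with at most four sides tile a rectangle, then $T$ is a rectangle.*

*Proof.* By Lemma 4, $T$ has four sides, two of each of two types. Its side vectors are $au,au',bv,bv'$ in some order, with $u'\in-uU$ and $v'\in-vU$. They sum to zero, so Lemma 5 gives $u'=-u$ and $v'=-v$.

Consecutive sides are not parallel, so $T$ is a parallelogram. Any two consecutive angles of a parallelogram have sum $\pi$. By Lemma 6, $T$ has a right angle, so it is a rectangle. ∎

## 4. Counting angles

Let a rectangle be tiled by $N$ congruent convex $q$-gons. A **node** is a point that is a vertex of some tile. At a node $w$, let $k(w)$ be the number of tiles having $w$ as a vertex, and write the sum of their angles at $w$ as $m(w)\pi/2$. Then:

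- $m(w)=1$ if $w$ is a corner of the rectangle;
- $m(w)=2$ if $w$ lies in the relative interior of a wall or of a tile side;
- $m(w)=4$ otherwise.

All tile angles are less than $\pi$. Hence $k(w)\ge m(w)$, except when $m(w)=4$ and $k(w)=3$. Call these exceptional nodes **triple nodes**, and let $t$ be their number. Triple nodes lie in the interior of the rectangle.

Since $\sum k(w)=qN$ and $\sum m(w)=2(q-2)N$, we obtain
$$t=(q-4)N+\sum_{w\text{ not triple}}\bigl(k(w)-m(w)\bigr), \tag{6}$$
and every term of the last sum is nonnegative.

The corners are not triple nodes, so $3t<qN$. With (6), this gives $3(q-4)<q$, that is,
$$q\le5. \tag{7}$$
This recovers [11, Theorem 1.1]. For $q=5$, equation (6) gives:

> **(A)** We have $t\ge N$. If $t=N$, then $k(w)=m(w)$ at every node that is not triple.

## 5. Pentagons

**Proposition 8.** *A rectangle cannot be tiled by an odd number of congruent convex pentagons.*

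Suppose there is such a tiling, with $N$ copies of a convex pentagon $T=ABCDE$. We use the same letter for a vertex and for its angle. Fix an isometry from $T$ onto each tile, and use it to transfer the names of angles and sides to that tile. Each of the five angle labels then occurs exactly $N$ times. We always count angles by label, even when two labels have the same size.

By Lemma 4, the sides of $T$ have exactly two types. One type has two sides, which we call the **pair**; they have equal lengths. The other has three sides, which we call the **trio**; one of their lengths is the sum of the other two.

Call an angle of $T$ **mixed** if it lies between a pair side and a trio side, and **pure** otherwise. Choose $\theta$ such that multiplication by $e^{i\theta}$ carries the trio type to the pair type. By (4), pure angles lie in $K$. Mixed angles are congruent to $\pm\theta$ modulo $K$ and do not lie in $K$.

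> **(B)** Every corner of the rectangle carries a mixed angle. Every other node carries an even number of mixed angles.

The first statement holds because $\pi/2\notin K$. A corner also gives $n\theta\equiv\pi/2\pmod K$ for some integer $n$. At any other node the angle sum is $\pi$ or $2\pi$. If such a node had an odd number of mixed angles, then $j\theta\in K$ for some odd $j$. This would give $j\pi/2\equiv jn\theta\equiv0\pmod K$, which is false. This proves (B).

There are two possible positions for the pair.

### 5.1. The pair sides are not adjacent

Label $T$ so that the pair consists of $EA$ and $BC$. Then $D$ is the only pure angle.

By (B), every triple node carries a $D$. There are $N$ angles labelled $D$, and $t\geq N$ by (A). Hence:

- there are exactly $N$ triple nodes, each carrying exactly one $D$;
- no other node carries a $D$;
- every other node $w$ has $k(w)=m(w)\in\{1,2,4\}$.

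In particular, each corner of the rectangle is filled by a single tile angle, whose two sides lie on walls. Since $D$ does not occur on the boundary, neither $CD$ nor $DE$ lies on a wall. So the angle at a corner is $A$ or $B$. By the symmetry $A\leftrightarrow B$, $E\leftrightarrow C$ of the labelling, we may assume that **some corner carries an $A$**. Thus $A=\pi/2$.

We claim that $B\ne\pi/2$. Otherwise $EABC$ is a rectangle, because $|EA|=|BC|$, and so $|EC|=|AB|$. The trio lengths $|AB|,|CD|,|DE|$ are then the side lengths of the nondegenerate triangle $CDE$. This is impossible, since one of them is the sum of the other two.

The tile with $A$ at a corner has its vertex $B$ on a wall. This point is not a corner, as $B\neq\pi/2$. It therefore carries exactly two angles, of sizes $B$ and $\pi-B$. The second must be labelled $C$ or $E$.

Define the *excess* of an angle to be its size minus $\pi/2$. We have shown that two of the labels $B,C,E$ have excesses $x$ and $-x$ for some $x>0$. Call the remaining one $Z$. The angles of $T$ sum to $3\pi$, so $Z$ has excess
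$$\sigma=\pi-D>0.$$
The four mixed labels thus have excesses $0,x,-x,\sigma$, and only $A$ has excess $0$.

At a triple node, the two mixed angles have total excess $(2\pi-D)-\pi=\sigma$. At any other node, all angles are mixed and their total excess is $0$.

**Suppose $\sigma\ne2x$.** No two elements of $\{x,-x,\sigma\}$, equal or distinct, have sum $\sigma$. So each of the $N$ triple nodes carries an $A$. Together with the corner, this gives more than $N$ angles labelled $A$, a contradiction.

**Suppose $\sigma=2x$.** Consider a node carrying a $Z$. If it is triple, its other mixed angle has excess $0$ and is an $A$. If it is not triple, it has zero, one or three further angles, with excesses in $\{-x,0,x,2x\}$ summing to $-2x$. The only possibility is $-x,-x,0$.

So every node carrying a $Z$ carries exactly one $Z$ and exactly one $A$. Some corner carries an $A$ and no $Z$. Hence $A$ occurs more often than $Z$, again a contradiction.

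### 5.2. The pair sides are adjacent

Label $T$ so that the pair consists of $EA$ and $AB$. The mixed angles are $B$ and $E$, and we may assume $B\le E$. Every side has at least one endpoint among the pure vertices $A,C,D$.

**Step 1: $E>\pi/2$.**

Suppose that no triple node carries a mixed angle. Since $t\ge N$, the triple nodes then use all $3N$ pure angles. This is impossible, because a tile side on a wall has a pure endpoint on the boundary.

So, by (B), some triple node carries two mixed angles. Its third angle is less than $\pi$, so the two mixed angles have sum greater than $\pi$. Hence $E>\pi/2$.

**Step 2: $\theta\equiv\pi/2\pmod K$.**

By Step 1 and (B), each corner carries a $B$ and no $E$. These labels occur equally often overall, so some non-corner node has $n_E>n_B$, where $n_E$ and $n_B$ count its angles labelled $E$ and $B$. Now $n_E\le3$ by Step 1, and $n_E-n_B$ is even by (B). Thus $n_E-n_B=2$.

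The angle sum of $T$ gives $B+E\in K$. The angle sum at this node therefore gives $2E\in K$. Since $E\notin K$, we have $E=\pi r/(2n)$ with $r$ and $n$ both odd. Hence $E\equiv\pi/2$, and $\theta\equiv\pm E\equiv\pi/2\pmod K$.

**Step 3: the arithmetic of the side lengths.**

Let $F=\mathbb Q(U)$. This field is closed under complex conjugation. It does not contain $i$, because for odd $n$ the $4n$-th cyclotomic field has degree two over the $n$-th. Therefore
$$F\cap iF=\{0\}.$$
Also $\sqrt3=-i(e^{2\pi i/3}-e^{-2\pi i/3})\in iF$.

Scale $T$ and the tiling so that the pair sides have length $\sqrt3$. Rotate the model tile $T$ so that its trio directions lie in $\pm U$. By Step 2, its pair directions $v,v'$ then lie in $\pm iU$. So the side vectors $\sqrt3\,v$ and $\sqrt3\,v'$ belong to $F$.

Write the trio lengths as $a,b,a+b$, with directions $u_1,u_2,u_3$ as in Lemma 4. Put $w_1=u_1+u_3$ and $w_2=u_2+u_3$, which lie in $F$. The side vectors of $T$ sum to zero, so
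$$aw_1+bw_2=-\sqrt3\,(v+v')\in F. \tag{8}$$
The pair sides are adjacent, so $v'\ne-v$. If $w_1$ or $w_2$ were zero, (8) would contradict Lemma 5. Thus both are nonzero.

Distinct sides of a convex polygon have distinct directions, so (5) gives
$$w_1/\bar w_1=u_1u_3\ne u_2u_3=w_2/\bar w_2 .$$
Hence (8) and its complex conjugate form a nonsingular linear system for $a,b$ with coefficients in $F$. It follows that $a,b\in F$.

All side vectors of $T$ now lie in $F$. After a translation, so do its vertices $z_1,\dots,z_5$, listed counterclockwise with $z_6=z_1$. Consequently
$$\operatorname{area}(T)=\frac1{4i}\sum_{j=1}^5\bigl(\bar z_jz_{j+1}-z_j\bar z_{j+1}\bigr)\in iF .$$
In summary, the trio lengths lie in $F$, while the pair length and the area lie in $iF$.

**Step 4: one wall contains only pair sides, and another contains only trio sides.**

Take two adjacent walls. Write their lengths as $W_0+W_1$ and $H_0+H_1$, where the subscript $0$ denotes the total length of the trio sides on the wall and the subscript $1$ that of the pair sides. These four numbers are nonnegative, with $W_0,H_0\in F$ and $W_1,H_1\in iF$. Comparing areas gives
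$$W_0H_0+W_1H_1=N\operatorname{area}(T)-W_0H_1-W_1H_0 .$$
The left side lies in $F$ and the right side in $iF$, so both vanish. By nonnegativity, $W_0H_0=0$ and $W_1H_1=0$, which proves the claim.

**Step 5: the contradiction.**

No side of $T$ has two right angles, since every side has a pure endpoint and $\pi/2\notin K$. Apply Lemma 6 to the wall containing only pair sides. It gives $A+B<\pi$ or $A+E<\pi$. Since $B\le E$, in either case
$$A+B<\pi .$$
Applied to the wall containing only trio sides, Lemma 6 shows that one of $B+C$, $C+D$, $D+E$ is less than $\pi$. Any four angles of a convex pentagon have sum greater than $2\pi$. Together with $A+B<\pi$, this excludes the last two options. Hence
$$B+C<\pi .$$

Let $\Pi$ be the parallelogram having $A,B,C$ as consecutive vertices. Its angles at $A$ and $C$ equal $\pi-B$, and it is the intersection of its angular sectors at these two opposite vertices. By convexity and the two inequalities above, $T$ lies in both sectors. Thus $T\subsetneq\Pi$.

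A convex polygon properly contained in another has strictly smaller perimeter, since it is obtained from the larger one by finitely many straight cuts. Therefore
$$|EA|+|AB|+|BC|+|CD|+|DE|<2|AB|+2|BC| .$$
As $|EA|=|AB|$, this says that $|CD|+|DE|<|BC|$. But these three lengths are $a,b,a+b$ in some order, so none of them exceeds the sum of the other two.

This contradiction completes the proof of Proposition 8. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** If $T$ is a quadrilateral, apply Proposition 7.

Suppose $T$ is a convex body. We first check that it is a polygon. For each tile $T_j$ with $j\neq1$, choose a closed half-plane that contains $T_1$ and whose interior misses $T_j$. Intersect these half-planes with the rectangle. The result is a convex polygon that contains $T_1$ and whose interior meets no other tile, so it equals $T_1$.

By (7), $T$ has at most five sides. By Proposition 8, it has at most four. By Proposition 7, it is a rectangle. ∎

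**Proof of Corollary 2.** By Theorem 1, the tiles are $a\times b$ rectangles. Two tiles sharing a segment have the same pair of side directions. Any two tiles are joined by a chain of such contacts, and some tile has a side on a wall. So all tiles are parallel to the sides of the square $[0,1]^2$.

We now use the standard integral proof of de Bruijn's theorem [2, 13]. The integral of $e^{2\pi i(x+y)/a}$ over each tile is zero, because each tile has a side of length $a$. Summing over the tiles gives
$$\Bigl(\int_0^1e^{2\pi ix/a}\,dx\Bigr)^2=0,$$
so $m=1/a$ is an integer. Likewise $n=1/b$ is an integer, and comparing areas gives $mn=N$.

If $N$ is prime, every tile is a $1\times\frac1N$ strip joining opposite sides of the square. A horizontal strip and a vertical strip would overlap, so all the strips are parallel. ∎
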